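# Tight bounds for downward closure comparisons: higher-order pushdowns and reversal-bounded counters

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let ${\downarrow}\mathcal L$ be the set of scattered subwords of words in $\mathcal L$. *Downward closure inclusion* and *equivalence* ask whether ${\downarrow}\mathcal L_1\subseteq{\downarrow}\mathcal L_2$ and whether ${\downarrow}\mathcal L_1={\downarrow}\mathcal L_2$. Put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$.

Zetzsche [Z16] classified these problems for several models and left two gaps.

**Higher-order pushdown automata.** For order $k$, he proved co-$k$-NEXP-hardness, with no upper bound for $k\ge2$. Mandel, Mascle and Zetzsche [MMZ26] recently settled order 2: downward closure NFAs have triply exponential size, and both problems are co-3-NEXP-complete. For $k\ge3$, downward closures are computable [HKO16, CPSW16], but to my knowledge not even a primitive recursive bound was known.

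**Theorem A.** Fix $k\ge2$.

1. From an order-$k$ pushdown automaton of size $n$, one can compute an NFA for its downward closure in time $\exp_{2k-1}(\mathrm{poly}(n))$.
2. In time polynomial in $n$, one can construct an order-$k$ pushdown automaton for $\{a^{\exp_{2k-1}(n)}\}$. Hence the number of exponentials in part 1 is optimal.
3. Downward closure inclusion and equivalence for order-$k$ pushdown automata are co-$(2k-1)$-NEXP-complete.

For $k\ge3$, both the upper and the lower bounds are new. Unsafe recursion schemes are not covered.

**Reversal-bounded counters.** Two entries of the main table of [Z16] were determined only for fixed alphabets: inclusion of $\mathsf{CFG}$, and of $\mathsf{RBC}$, in $\mathsf{RBC}_{k,r}$. Here $\mathsf{RBC}$ denotes reversal-bounded counter automata, and $\mathsf{RBC}_{k,r}$ fixes the numbers of counters and reversals. The latter model amounts to blind counter automata with a fixed number $d$ of counters. For these, [Z16] gives downward closure NFAs with $(3n)^{5nd+7d^3}$ states and asks whether polynomial size is possible. A polynomial bound was known for one-counter automata [A+16].

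**Theorem B.** The downward closure of an $n$-state blind $d$-counter automaton, $n\ge 2$, has an NFA with $(dn)^{O(d^2)}$ states, computable in polynomial time for fixed $d$. An exponent of order $d^2$ is necessary. Both open entries of the table are coNP-complete for arbitrary alphabets.

**Method.** Section 2 proves Theorem B. For Theorem A, we turn the automaton into a grammar whose nonterminals denote higher-order functions, in the spirit of Damm's derived algebras [Dam82]. We then lower the order one step at a time by forgetting the middle of long repetitive parts of the call stack. Summarising stacks by semigroup methods is the approach of [MMZ26] at order 2. The main new ingredient is a pumping property, *stability*, which makes this forgetting sound and passes from each order to the next (Section 4).

## 2. Proof of Theorem B

A blind counter automaton has transition effects in $\{-1,0,1\}^d$. It accepts along initial-to-final walks of total effect zero. Norms are maximum norms. We use two classical facts.

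- Vectors of norm at most $n$ with sum zero can be ordered so that all partial sums have norm at most $dn$ (the Steinitz lemma [GS80], used here as in [EW18]).
- A set that positively spans a subspace of $\mathbb Q^d$ has a subset of size at most $2d$ that does so [Dav54].

Consider sets $P$ of at most $2d$ pairs $(q,e)$, where $e$ is the effect of a closed walk at $q$ of length at most $n$, such that the effects positively span a subspace. The monoid $\Lambda$ generated by these effects is then a group. Put $B=n(2dn+1)^d+2dn$.

The NFA guesses such a $P$ and simulates the automaton. It stores the counter vector modulo $\Lambda$, allowing only cosets that meet $[-B,B]^d$. It accepts in a final state if the coset is $\Lambda$ and all states occurring in $P$ have been visited. It has $(dn)^{O(d^2)}$ states and is constructible in polynomial time for fixed $d$.

An accepting walk of the NFA can be given effect zero by inserting closed walks from $P$. So its input lies in the downward closure.

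Conversely, take an accepting walk of the counter automaton. Scan it from left to right, erasing each simple cycle as soon as it closes. Let $v_0$ be the effect of the remaining path and $v_1,\dots,v_r$ the effects of the cycles. Choose a minimal index set $F\ni0$ with $\sum_{i\in F}v_i=0$. Then $|F|\le(2dn+1)^d$, since otherwise two Steinitz partial sums coincide and $F$ splits into two zero-sum parts.

The effects outside $F$ sum to zero, so they positively span a subspace $V$. Form $P$ from at most $2d$ of these cycles that still span $V$ positively. Every prefix of the walk consists of a simple path and some erased cycles, so its effect is within $n|F|$ of $V$. Every point of $V$ is within $2dn$ of $\Lambda$. Hence the NFA accepts the walk. Allowing it to drop letters gives exactly the downward closure.

The two open problems therefore reduce to inclusion of $\mathsf{CFG}$ or $\mathsf{RBC}$ in an NFA, which is in coNP. Both this fact and their coNP-hardness are in [Z16].

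For the lower bound, let $d\ge2$ and consider
$$x_2-x_1=t,\qquad x_{i+1}-x_1=t(x_i-x_1)\ \ (2\le i<d),\qquad x_1=t(x_d-x_1).$$
The unique solution has all $x_i\ge t^d$. With one counter per equation and one loop per letter $a_i$, an automaton with $O(dt)$ states accepts the words with Parikh vector $x$. For each $0\le y\le x$, take such a word having a prefix with Parikh vector $y$. If accepting runs of a downward closure NFA were in the same state after the prefixes for $y$ and $y'$, exchanging suffixes would give $y\le y'\le y$. So more than $t^{d^2}$ states are needed. ∎

## 3. Labelled algebras

A *labelled algebra* $\mathbb A$ consists of the following data.

- A finite category $M$. Its objects are *sorts*, and its $|M|$ arrows are *labels*, composed from left to right.
- A finite, possibly empty, join-semilattice $A_\sigma$ for each sort $\sigma$.
- Monotone operations $o:A_{\sigma_1}\times\dots\times A_{\sigma_r}\to A_\sigma$, with a label $\lambda_i:\sigma\to\sigma_i$ for each argument. Identity and binary join on each sort are operations, with identity labels.
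- For each label $m:\sigma\to\sigma'$, a relation $\unrhd_m\subseteq A_\sigma\times A_{\sigma'}$, such that
$$y\ge x\Rightarrow y\unrhd_1x,\qquad z\unrhd_my\unrhd_{m'}x\Rightarrow z\unrhd_{mm'}x,\qquad o(x_1,\dots,x_r)\unrhd_{\lambda_i}x_i.$$

Informally, $y\unrhd_mx$ says that $y$ contains $x$ at a position with label $m$.

Terms are finite and may contain arbitrary elements as constants. For nodes, $\mu\le\nu$ means that $\mu$ is $\nu$ or an ancestor of $\nu$. Then $[\mu,\nu]$ is the product of the labels from $\mu$ to $\nu$.

Nodes $\kappa_0<\dots<\kappa_N$ form an *$N$-window* if
$$[\kappa_p,\kappa_q][\kappa_{p'},\kappa_{q'}]=[\kappa_p,\kappa_q]\qquad\text{for all }p<q,\ p'<q'.$$
A label $\lambda$ is *neutral* for the window if $[\kappa_0,\kappa_1]\lambda=[\kappa_0,\kappa_1]$. In that case $[\kappa_p,\kappa_q]\lambda=[\kappa_p,\kappa_q]$ for all $p<q$. All $[\kappa_p,\kappa_q]$ are neutral, and so are products of neutral labels.

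Fix $N\ge2$ and a closed term $T$. Let $\vdash$ be the least relation between elements and nodes closed under two rules.

- **(S)** If $\nu$ carries $o$ and has children $\nu_i$, if $z_i\vdash\nu_i$ for all $i$, and if $z\ge o(z_1,\dots,z_r)$, then $z\vdash\nu$. Constants are the case $r=0$.
- **(R)** If $\kappa_0,\dots,\kappa_N$ is an $N$-window, $\lambda$ is neutral, $z\unrhd_\lambda z'$ and $z'\vdash\kappa_1$, then $z\vdash\kappa_N$.

By (S), $z\ge\mathrm{val}(\nu)$ implies $z\vdash\nu$. Rule (R) rewinds to an earlier part of the term. We call $\mathbb A$ **$N$-stable** if, for every $T$, $z\vdash\mathrm{root}$ implies $z\ge\mathrm{val}(T)$.

We find windows with the following theorem, applied to $M$ with a zero adjoined.

**Colcombet's theorem** [Col07]. The nodes of a tree with composable edge labels in $M$ can be given *ranks* in $\{1,\dots,|M|+2\}$ with this property. Call two nodes on a branch *neighbours* if they have equal rank and no node between them has greater rank. Then every chain of mutual neighbours is a window.

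Among $(N+1)^h$ consecutive nodes with at most $h$ ranks there are $N+1$ mutual neighbours, by induction on $h$. Put $K=|M|(N+1)^{|M|+2}+1$. Applying the theorem to the nodes of one colour gives:

**(W)** If $K-1$ nodes on a branch are coloured with at most $|M|$ colours, then some $N+1$ nodes of one colour form an $N$-window.

### Patterns

For a finite sorted set $I$, let $A^I$ be the corresponding product of carriers. A *pattern* from $I$ to $J$ is a set $\tau$ of triples $(j,m,i)$, where $m$ leads from the sort of $j\in J$ to the sort of $i\in I$. Patterns compose by
$$\tau'\tau=\{(l,m'm,i):(l,m',j)\in\tau',\ (j,m,i)\in\tau\}.$$
Write $y\unrhd_\tau x$ if $y_j\unrhd_mx_i$ for all $(j,m,i)\in\tau$.

A map $s:A^I\to A^J$ *has pattern* $\tau$ if $s(x)\unrhd_\tau x$ for all $x$, and each $s(x)_j$ is given by a term in which $x_i$ occurs at label $m$ only if $(j,m,i)\in\tau$. Composing maps composes their patterns.

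**Lemma 1.** Let $\mathbb A$ be $N$-stable and $|I|\le|M|$. Let $s_1,\dots,s_K,g:A^I\to A^I$ have the same idempotent pattern $\tau$, and put $S=s_1\circ\dots\circ s_K$. Then $S\le S\circ g\circ S$.

*Proof.* Fix $x$ and $j$. Put $y^p=s_{p+1}\cdots s_K(x)$ and $z^p=s_{p+1}\cdots s_KgS(x)$. Substitution gives a closed term for $y^0_j$. Each path to a component of $x$ passes, for every $0\le p\le K$, the root of a subterm for some $y^p_i$. Insert identity nodes to keep these roots distinct.

By (W), the path contains a window $\kappa_0,\dots,\kappa_N$ at levels $p_0<\dots<p_N$ with a common index $i$. For $e=[\kappa_0,\kappa_1]$ we have $(i,e,i)\in\tau$. Since $z^{p_N}$ is the image of $y^{p_1}$ under a map with pattern $\tau$, we get $z^{p_N}_i\unrhd_ey^{p_1}_i$. Thus $z_i^{p_N}\vdash\kappa_N$ by (R).

Every path to $x$ meets such a node, so (S) gives $z^0_j\vdash\mathrm{root}$. Stability yields $z_j^0\ge y_j^0$. ∎

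### The derived algebra

The sorts of $\mathbb A'$ are pairs $(\sigma,O)$, where $O$ is a set of labels with source $\sigma$, sorted by their targets. The elements of this sort are the maps $f:A^O\to A_\sigma$ such that

- $f(x)\unrhd_mx_m$ for all $x$ and all $m\in O$, and
- $f$ has a *defining term* in which each $x_m$ occurs only at label $m$.

The order is pointwise. Write $\lambda^{-1}x$ for $(x_{\lambda m})_m$, with the index set given by context. There are three kinds of operation.

| Operation | Value at $x$ | Resulting set $O$ |
|---|---|---|
| lift $\tilde o(f_1,\dots,f_r)$ | $o(f_1(\lambda_1^{-1}x),\dots,f_r(\lambda_r^{-1}x))$ | $\bigcup_i\lambda_iO_{f_i}$ |
| $\mathsf{ret}$ | $x_1$ | $\{1\}$ |
| composition $g\circ(h_m)_{m\in O_g}$ | $g((h_m(m^{-1}x))_m)$ | $\bigcup_mmO_{h_m}$ |

We call $g$ the *head* of the composition.

A label from $(\sigma,O)$ to $(\sigma',O')$ is a pair $\ell=(\ell^\downarrow,\ell^\uparrow)$, consisting of a label $\sigma\to\sigma'$ and a pattern from $O$ to $O'$. These compose by $(m,\tau)(m',\tau')=(mm',\tau'\tau)$. They form a category $M'$ with $|M'|\le2^{O(|M|^3)}$. The arguments $f_i$, $h_m$ and $g$ have the respective labels
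$$(\lambda_i,\{(j,1,\lambda_ij)\}_j),\qquad(m,\{(j,1,mj)\}_j),\qquad(1,\{(m,j,mj):m\in O_g,\ j\in O_{h_m}\}).$$
Finally, $g\unrhd_{(m,\tau)}f$ means that for every $x$ there is $y\unrhd_\tau x$ with $g(x)\unrhd_mf(y)$. The axioms of a labelled algebra follow directly from those of $\mathbb A$.

## 4. Stability passes to the derived algebra

**Proposition 2.** If $\mathbb A$ is $N$-stable, then $\mathbb A'$ is $N'$-stable, where $L=K+N-1$ and $N'=(3L+6)^{|M'|+2}$.

Fix a closed term $T$ over $\mathbb A'$ and a finite derivation tree $\Delta$ of $z\vdash\mathrm{root}$, using $N'$-windows. We first prune $\Delta$ so that its rewinds are properly nested. We then translate it into a derivation over $\mathbb A$.

### 4.1 Pruning

The nodes of $\Delta$ are *claims*. A claim $c$ has a value $z_c$ and a position $\nu(c)$ in $T$. Label the edges of $\Delta$ by the argument labels for (S) and by $\lambda$ for (R). Write $[c,c']$ for the product along a path.

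Rank $T$ by Colcombet's theorem. A *batch* is a sequence $b_0<\dots<b_L$ of consecutive neighbours such that the number of neighbours above $b_0$ is divisible by $L+1$. Each node is the end $b_L$ of at most one batch. No node spanned by a batch has greater rank than the batch.

A *jump* from a claim $c$ at $b_L$ leads to a descendant $c'$ at $b_1$ such that $[c,c']$ is neutral for the batch. Its *anchor* is $b_0$. The anchor of an (R)-edge is $\kappa_0$.

Suppose we pass from $c$ to $c'$ by edges and jumps, and $\kappa$ lies at or above $\nu(c)$ and all anchors used. Checking one move at a time gives
$$[\kappa,\nu(c)]\,[c,c']=[\kappa,\nu(c')].\tag{1}$$

We build a tree $\Delta^*$ of claims from the root down. Its vertices are *main* or *auxiliary*. A *visit* to a node is a vertex at that position on the branch under consideration.

- A vertex $c$ at the end of a batch $b$ is *permitted* if it is auxiliary, or if the last visits up to $c$ to $b_1,\dots,b_L$ are all main.
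- If $c$ is permitted and has a jump, its only child is a jump target of maximal depth in $\Delta$.
- Otherwise, an (S)-claim has its premises as children, and an (R)-claim is *stuck*.
- When a main vertex jumps, the branch that starts at its child and heads for $b_K$ is a *replay*. It ends on reaching $b_K$, and its vertices before that are auxiliary. All other vertices are main.

Jumps inside a replay have smaller rank, and their batches lie strictly between consecutive $b_p$. So a replay visits each $b_p$ at most once. By (1), the label from its start to that visit is $[b_1,b_p]$.

**Lemma 3.** Let $d$ be the last visit to $\mu\le\nu(c)$ up to a vertex $c$. If a jump between $d$ and $c$ has anchor $b_0<\mu$, then $\mu<b_1\le\nu(c)$, and $b_1$ has greater rank than $\mu$. In particular, if $\mu$ and $\nu(c)$ are neighbours, then $[d,c]=[\mu,\nu(c)]$.

*Proof.* Downward moves are single edges of $T$. So after $d$ the branch stays strictly below $\mu$, and $b_0<\mu<b_1$. This gives the rank inequality. A later jump out of the subtree of $b_1$ would span $b_1$, have at least its rank, and land at or above $b_0$. That is impossible, so $b_1\le\nu(c)$. The last assertion follows from (1). ∎

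**Lemma 4.** No vertex is stuck.

*Proof.* Suppose $c$ is stuck at $\nu$. Follow $\Delta$ from $c$, always choosing the premise towards $\nu$, until the position is $\nu$ again. This happens because $\Delta$ is finite. Call this path $Q$. Among its (R)-edges choose one with topmost anchor, and let $\kappa_0,\dots,\kappa_{N'}$ be its window. After this edge, $Q$ visits every node from $\kappa_1$ to $\nu$.

*Finding two batches.* Between $\kappa_1$ and $\kappa_{N'}$ there are, from top to bottom, a node $g$, two nodes $\kappa_i<\kappa_j$, and two batches $B,B'$ consisting of neighbours of $g$.

To see this, use induction on $h$ for $(3L+6)^h$ consecutive $\kappa$'s that span only ranks at most $h$. Divide them into $3L+6$ equal groups. If some group spans no node of rank $h$, apply induction. Otherwise take $g$ from the span of the first group, and $\kappa_i,\kappa_j$ from the next two groups. The rest spans at least $3L+3$ consecutive neighbours of $g$, which include two batches.

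*Both batches have jumps.* Let $b$ be $B$ or $B'$, and let $d$ be the last visit to $b_L$ up to $c$.

Suppose some jump between $d$ and $c$ has its anchor strictly above $\kappa_0$. Choose one with topmost anchor. By Lemma 3 its landing position lies between $b_L$ and $\nu$, so $Q$ revisits that position. By (1), applied to this anchor, the revisit is a deeper target for the same jump. This contradicts maximality.

Hence (1) applies with $\kappa=\kappa_0$. If $c'$ is a visit of $Q$ to $b_1$, then
$$[\kappa_0,b_L][d,c']=[\kappa_0,b_1].$$
Multiply on the left by $[g,\kappa_j]$. Since $[\kappa_i,\kappa_j][\kappa_0,\kappa_j]=[\kappa_i,\kappa_j]$, we get $[g,b_L][d,c']=[g,b_1]$. Multiplying on the left by $[b_0,b_1]$ now shows that $[d,c']$ is neutral. So $d$ has a jump. It did not jump, being a last visit or $c$ itself. Therefore it is not permitted.

*The contradiction.* Take $b=B'$. The last visit to some $b_p$, $p\ge1$, is auxiliary. It lies in the replay of a batch $\tilde b$ of at least the same rank.

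If $\tilde b$ has greater rank, this replay started above $B$. It then contains the last visit to the end of $B$, which is thus auxiliary and permitted. This is a contradiction.

If the ranks are equal, then $\tilde b_0=b_0$ and $\tilde b_1=b_1$. By Lemma 3, the label from the start of this replay to $d$ is $[b_1,b_p][b_p,b_L]$, which is neutral. So $c'$ is a deeper target for the jump that started the replay. This again contradicts maximality. ∎

### 4.2 Flattening

Fix an argument $x$ for $\mathrm{val}(T)$. For each node $\nu$ of sort $(\sigma,O)$, introduce symbols $\nu{\downarrow}$ and $\nu{\uparrow}m$ for $m\in O$. They stand for the result of $\nu$ and for the components of its argument. Expand $\mathrm{root}{\downarrow}$ by these rules.

- For a lift: $\nu{\downarrow}\to o(\nu_1{\downarrow},\dots,\nu_r{\downarrow})$ and $\nu_i{\uparrow}m\to\nu{\uparrow}\lambda_im$.
- For a composition with head $\nu_*$ and other children $\nu_m$: $\nu{\downarrow}\to\nu_*{\downarrow}$, $\ \nu_*{\uparrow}m\to\nu_m{\downarrow}$ and $\nu_m{\uparrow}j\to\nu{\uparrow}mj$.
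- For a constant or $\mathsf{ret}$: $\nu{\downarrow}$ expands to a defining term, with the symbols $\nu{\uparrow}m$ as its variables.
- $\mathrm{root}{\uparrow}m$ expands to the constant $x_m$.

Keep each symbol as an identity node above its expansion. The result is a closed $\mathbb A$-term $T^\flat$ with value $\mathrm{val}(T)(x)$. Each of its branches is a walk in $T$ that enters and leaves each subtree at most once. By induction, a path from $\nu{\downarrow}$ to $\nu{\uparrow}m$ has label $m$. Hence, for $\mu\le\nu$:

- a path from $\mu{\downarrow}$ to $\nu{\downarrow}$ has label $[\mu,\nu]^\downarrow$;
- if a path from $\nu{\uparrow}j$ to $\mu{\uparrow}i$ has label $m$, then $(j,m,i)\in[\mu,\nu]^\uparrow$.

Give each claim $c$ an argument $\xi_c$, starting with $x$ at the root. A premise of an (S)-claim gets the argument on which the operation evaluates it. The premise of an (R)-claim gets a witness from the definition of $\unrhd$. For every descendant $c'$ of $c$ we then have
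$$z_c(\xi_c)\unrhd_{[c,c']^\downarrow}z_{c'}(\xi_{c'}),\qquad\xi_{c'}\unrhd_{[c,c']^\uparrow}\xi_c.\tag{2}$$

From now on $\vdash$ refers to $T^\flat$ and $N$-windows. For a claim $c$ at $\nu$, write $c\models\pi$ in either of two cases: $\pi$ is a $\nu{\downarrow}$-node and $z_c(\xi_c)\vdash\pi$; or $\pi$ is a $\nu{\uparrow}m$-node and $(\xi_c)_m\vdash\pi$. Call $c$ *safe* for a $\nu{\downarrow}$-node if it satisfies all $\nu{\uparrow}$-nodes below it.

**Lemma 5.** Let $c$ be a main vertex at $\nu$, and let $\pi$ be a $\nu{\downarrow}$-node. For $\mu\le\nu$, let $\pi_\mu$ be the $\mu{\downarrow}$-node on the path to $\pi$. Suppose that whenever the last visit to $\mu\le\nu$ up to $c$ is main, it is safe for $\pi_\mu$. Then $c\models\pi$.

*Proof.* We use induction from the leaves of $\Delta^*$. Note that $c$ is safe for $\pi$.

Suppose $c$ does not jump. By Lemma 4 it is an (S)-claim, and its children are main. For a constant or $\mathsf{ret}$, apply (S) throughout the defining term. For a lift, the children are safe because $c$ is, so induction and (S) apply. For a composition, the non-head children are safe for their $\downarrow$-nodes below $\pi$, so they satisfy these nodes by induction. This makes the head child safe, and induction finishes the case.

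Now suppose $c$ jumps, with batch $b$. Put $\pi^*=\pi_{b_K}$. We will show that the end of the replay is safe for $\pi^*$.

Say that a pair $(d,d')$ of vertices of the replay *transfers* if $d'\models\rho$ holds for every $\nu(d'){\uparrow}$-node $\rho$ below $\pi^*$ such that $d$ satisfies all $\nu(d){\uparrow}$-nodes at or below $\rho$. This relation is transitive.

**(i) Every (S)-edge $(d,d')$ of the replay transfers.** This is immediate unless $d'$ is a head. In that case $\rho$ is a $\nu_*{\uparrow}m$-node, whose child $\rho'$ is a $\nu_m{\downarrow}$-node. The corresponding sibling $d_m$ of $d'$ is main. It is safe for $\rho'$ by the assumption on $d$. Any other node above it with a main last visit lies strictly above $b_1$, where the hypothesis for $c$ applies. By induction $d_m\models\rho'$, so $d'\models\rho$.

**(ii) Passing between two copies of a batch.** Let $\beta$ be a batch and $K\le r\le L$. Let $d_1,\dots,d_{r-1},d'_1,\dots,d'_r$ occur in this order on a branch, with $d_p$ and $d'_p$ at $\beta_p$. Suppose all pairs $(d'_p,d'_{p+1})$ transfer, and $[d_q,d'_p]=[\beta_q,\beta_L]$ for all $p,q$. Let $\rho$ be a $\beta_r{\uparrow}$-node below $\pi^*$ such that each $d_q$ satisfies all $\beta_q{\uparrow}$-nodes below $\rho$. Then $d'_r\models\rho$.

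Otherwise, transfer gives a chain $\rho=\rho_r<\dots<\rho_1$, where $\rho_p$ is a $\beta_p{\uparrow}$-node and $d'_p\not\models\rho_p$. By (W), the nodes $\rho_{r-1},\dots,\rho_1$ contain a window $\rho_{q_0}<\dots<\rho_{q_N}$ with a common index $i$. For $e=[\rho_{q_0},\rho_{q_1}]$,
$$(i,e,i)\in[\beta_{q_1},\beta_{q_0}]^\uparrow=[\beta_{q_1},\beta_L]^\uparrow=[d_{q_1},d'_{q_N}]^\uparrow.$$
Since $d_{q_1}\models\rho_{q_1}$, equation (2) and rule (R) give $d'_{q_N}\models\rho_{q_N}$, a contradiction.

**(iii) Longer segments transfer.** Suppose $d'$ is the first visit to its position from $d$ on, and the replay does not go above $\nu(d)$ in between. We show that $(d,d')$ transfers, by induction on the length of this segment. If it contains no jump, use (i).

Otherwise take its first jump of maximal rank, with batch $\beta$. For $1\le p\le L$, let $d_p$ be the first visit to $\beta_p$ in the segment, and let $d'_p$ be the first visit after the jump. Only a jump for $\beta$ itself can span one of these nodes. So the chosen jump is taken at $d_L$. By maximal depth of its target, $d'_L$ has no jump.

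Thus the pairs $(d,d_1)$, $(d_p,d_{p+1})$, $(d'_p,d'_{p+1})$ and $(d'_L,d')$ transfer by induction. If $\lambda$ is the label of the jump, then (1) gives, for $q<L$,
$$[d_q,d'_p]=[\beta_q,\beta_L]\lambda[\beta_1,\beta_p]=[\beta_q,\beta_L].$$
By (ii) with $r=L$, the pair $(d_1,d'_L)$ transfers. This proves (iii).

To finish, let $c_q$ be the last visit to $b_q$ up to $c$, and let $c'_p$ be the replay's visit to $b_p$. Since $c$ is main and permitted, each $c_q$ with $q\ge1$ is main, hence safe for $\pi_{b_q}$. Lemma 3 gives $[c_q,c'_p]=[b_q,b_L]$ for $q<K$. By (iii), and (ii) with $r=K$, the vertex $c'_K$ is safe for $\pi^*$. All other main last visits on its path are strictly above $b_1$, so induction gives $c'_K\models\pi^*$.

The nodes $\pi_{b_{K-1}},\pi_{b_K},\dots,\pi_{b_L}=\pi$ form an $N$-window for which $[c,c'_K]^\downarrow$ is neutral. By (2) and (R), $c\models\pi$. ∎

The root claim is safe, so $z(x)\vdash\mathrm{root}(T^\flat)$. Stability of $\mathbb A$ gives $z(x)\ge\mathrm{val}(T)(x)$. As $x$ was arbitrary, Proposition 2 follows. ∎

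## 5. Removing one order

A *grammar* over a labelled algebra has finitely many sorted nonterminals and rules $F\to o(G_1,\dots,G_r)$, always including $F\to F\vee F$. If $F$ is productive, the terms it derives have a greatest value $[F]$, by finiteness. The value of the grammar is that of its start symbol. We discard unproductive nonterminals.

**Proposition 6.** Let $\mathbb A$ be $N$-stable. Let $\mathcal G$ be a grammar over $\mathbb A'$ with a productive start symbol of sort $(\sigma,\emptyset)$. One can compute a grammar over $\mathbb A$ with the same value in time
$$2^{(|\mathcal G|N)^{\mathrm{poly}(|M|)}}.$$
The algorithm does not depend on the carriers.

### 5.1 Call words

An *entry* is the start symbol or the head of a composition rule. A *horizontal path* follows rules through non-head arguments. Its *weight* is the $\downarrow$-component of its label.

A *letter* from an entry $E$ to an entry $G$ is a triple
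$$a=(E,\ m,\ F\to G\circ(H_j)_j),$$
where some horizontal path from $E$ to $F$ has weight $m$. Its label $[a]\in M'$ is that of this path followed by the edge to $G$. Define
$$s^a(x)_j=[H_j]((mj)^{-1}x).$$
*Words* are sequences of letters with matching endpoints, and each entry has an empty word $\varepsilon$. Put $[uv]=[u][v]$ and $s^{uv}=s^v\circ s^u$. If $u$ leads from $E$ to $G$, then $s^u$ has pattern $[u]^\uparrow$, and the rules give
$$[E](x)\unrhd_{[u]^\downarrow}[G](s^ux).\tag{3}$$
The *type* of a word consists of its endpoints and its label. Write $u\sim v$ if the types agree.

Let $\mathcal B$ be the monoid of binary relations on $V=M\sqcup M^2$. Represent a label $(m,\tau)$ by the relation
$$\{(p,pm)\}_p\ \cup\ \{((i,p),(j,m'p)):(j,m',i)\in\tau\},$$
where $p$ ranges over the labels for which the products exist. This respects composition and is injective for fixed endpoints. Let $\bar u$ represent $[u]$.

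Jecker [Jec21, Theorems 1 and 2] proves two facts. The longest chain of regular $\mathcal J$-classes of $\mathcal B$ has $D=(|V|^2+|V|+2)/2$ members. Every sequence of $(r|\mathcal B|^4)^D$ elements has $r$ consecutive nonempty factors with the same idempotent product.

Put $R=|\mathcal G|((K+2)|\mathcal B|^4)^D$, and call a word *long* if its length is at least $R$. Cutting a long word at its most frequent entry, we find $K+2$ consecutive nonempty factors of one idempotent type. So it has a *standard factorisation*
$$\alpha\,w_1\cdots w_K\,\beta,$$
where the $w_p$, a nonempty suffix of $\alpha$, and a nonempty prefix of $\beta$ all have this type.

The *depth* of $u$ is the size of the longest chain of regular $\mathcal J$-classes at or above $\bar u$. We transform the grammar in rounds $d=1,\dots,D+1$. The number of entries never increases, so $R$ stays fixed. At the start of round $d$ we maintain:

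$(I_d)$ Every nonempty word of idempotent type has depth at least $d$.

Clearly $(I_1)$ holds.

### 5.2 Classes

Fix a round $d$. A word is *smooth* if it is a factor of a word of idempotent type and depth $d$.

We use two standard facts about finite monoids. If $pq\,\mathcal J\,q$, then $p$ can be cancelled from $pqr=pqr'$, and dually. If $e$ is idempotent and $ehe\,\mathcal J\,e$, then some power of $ehe$ equals $e$.

**Lemma 7.** Let $u$ be long and smooth.

1. All long factors of $u$, and all its nonempty factors of idempotent type, are $\mathcal J$-equivalent to it. There is a word $y$ with $uyu\sim u$. Every word of the type of $u$ is smooth.
2. Let $u=u_1vu_2$, where $v$ has standard factorisation $\alpha w_1\cdots w_K\beta$. If $u_1vyvu_2\sim u$, then $\beta y\alpha\sim w_1$ and $s^u\le s^{u_1vyvu_2}$.

*Proof.* (1) Let $w=puq$ have idempotent type and depth $d$. Write $u=p'w'q'$, with $w'$ nonempty of idempotent type, and put $e=\overline{w'}$. By $(I_d)$, the element $\bar w$ cannot lie strictly $\mathcal J$-below $e$. This gives the first assertion.

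The element $e\,\overline{q'qpp'}\,e$ is a factor of $\bar w^2=\bar w$, so some $r$-th power of it is $e$. Hence $(uqp)^ru\sim u$, which provides $y$. If $u'\sim u$, then $u'y$ has idempotent type and depth $d$.

(2) Let $e=\bar w_1$. In the equation between the two types, cancel everything before the first displayed factor $e$ and after the last. This gives $\overline{\beta y\alpha}=e$. Now apply Lemma 1 and monotonicity. ∎

Two long smooth words are in the same *class* if they have the same type, the same first $R$ letters and the same last $R$ letters.

**Lemma 8.** Let $C$ be a class.

1. If $u,u',uyu'\in C$, then $s^u,s^{u'}\le s^{uyu'}$. Moreover, $\{s^u:u\in C\}$ has a greatest element $s^C$.
2. Let $u\in C$, let $uv$ be smooth with class $C'$, and let $uvyuv\sim uv$. Then $uvyu'\in C$ for all $u'\in C$, and $s^{C'}=s^v\circ s^C$.

*Proof.* (1) Apply Lemma 7(2) to the common suffix and to the common prefix of length $R$. By Lemma 7(1), a suitable $y$ exists for all $u,u'$. So the finite set of maps is directed.

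(2) Cancelling $v$ gives $uvyu\sim u$, and hence the first assertion. For $w\in C'$ we similarly have $wyu\in C$, so $s^w\le s^{wyuv}\le s^v\circ s^C$. The converse inequality holds because $Cv\subseteq C'$. ∎

### 5.3 The new grammar

A *buffer* is either an explicit word of length less than $2R$ or a class. It represents that word or the members of that class, so it has a type and a map $s^C$.

The new nonterminals are triples $\langle C,m,F\rangle$, where the buffer $C$ ends at an entry $E$ and some horizontal path from $E$ to $F$ has weight $m$. If $F$ has sort $(\sigma,O_F)$, the triple has sort
$$\bigl(\sigma,\ \{jm':j\in O_F,\ (mj,m',i)\in[C]^\uparrow\text{ for some }i\}\bigr).$$
The start symbol is $\langle\varepsilon,1,S\rangle$, where $S$ is the old start symbol. Unit rules below use the lifted identity.

**Lift.** A rule $F\to\tilde o((G_i)_i)$ gives $\langle C,m,F\rangle\to\tilde o((\langle C,m\lambda_i,G_i\rangle)_i)$.

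**Push.** A rule $F\to G\circ(H_j)_j$ determines, together with $E$ and $m$, a letter $a$. Let $C$ represent $u$. If $C$ is explicit and $|ua|<2R$, put $C'=ua$. Otherwise, if $ua$ is smooth, let $C'$ be its class. In these cases add $\langle C,m,F\rangle\to\langle C',1,G\rangle$. In the remaining case add the *closing rule*
$$\langle C,m,F\rangle\to\langle\varepsilon,1,G\rangle\circ(\langle C,mj,H_j\rangle)_j.$$
By Lemma 7(1), the choice of $u$ is irrelevant.

**Pop.** Let $F\to\mathsf{ret}$. Add $\langle\varepsilon,m,F\rangle\to\mathsf{ret}$. Whenever $C$ represents $ua$, with $a=(E',m',F'\to E\circ(H_j)_j)$, add
$$\langle C,m,F\rangle\to\langle C',m'm,H_m\rangle.$$
Here $C'$ is the class of $u$ if $C$ is a class and $u$ is long. Otherwise $C'=u$.

Substituting the definitions shows that these rules are well sorted. A buffer becomes a class at length $2R$ but becomes explicit again only at length $R-1$. The soundness proof depends on this gap.

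For a term $t$ derived from $\langle C,m,F\rangle$, put $t\{x\}=t(([C]^\downarrow m)^{-1}x)$. Lift, unit, closing and $\mathsf{ret}$ rules then evaluate respectively as
$$o((t_i\{x\})_i),\qquad t_1\{x\},\qquad t_*((t_j\{x\})_j),\qquad x_m.$$

**The value does not decrease.** Let $C$ represent $u$. Choose a term $f$ derived from $F$, and a term for each $H_j$ in each letter of $u$. Let $\hat s$ be the version of $s^u$ built from these terms. We claim that $\langle C,m,F\rangle$ derives a term $t$ with $t\{x\}=f(m^{-1}\hat sx)$.

Use induction on the total size of the chosen terms, and follow the first rule of $f$. A lift passes to subterms. A push moves the non-head subterms into a new letter. A pop retrieves one term from the last letter, or gives $\mathsf{ret}$ if there is none. A closing rule applies induction to the head with the empty word and to each other subterm with $u$. The total size decreases in every case. Applying the claim to $S$ proves the assertion.

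**The value does not increase.** Call $[F](m^{-1}s^Cx)$ the *intended value* of $\langle C,m,F\rangle$. The intended value of each rule's left side dominates that of its right side, except possibly for a push from an explicit word to a class. For a push between classes, this uses Lemma 8(2).

We prove by induction on $t$ that $t\{x\}$ is at most the intended value, for all $x$, whenever the buffer is a class or has length at most $R$. The preceding observation settles every case except an explicit buffer $u$ of length exactly $R$.

In that case unfold $t$ for as long as the buffer is explicit and extends $u$. Replace the subterms where this stops by their intended values. At a closing rule, replace the head by a defining term for $[G]$ and continue in the other arguments. This gives a closed $\mathbb A$-term $T$, with $t\{x\}\le\mathrm{val}(T)$ by induction.

Let $z_\pi$ be the intended value at an unfolded node $\pi$. By stability it suffices to prove $z_{\mathrm{root}}\vdash\mathrm{root}$. Rule (S) applies everywhere except at pushes to a class. So it suffices to find, on each path to such a push, a node $\pi$ with $z_\pi\vdash\pi$.

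Fix such a path. It produces a smooth word $uv$ with $|v|=R$. Choose $u^*$ in the class of $u$ with $s^{u^*}$ greatest. Define $z^*_\pi$ like $z_\pi$, but with the prefix $u$ replaced by $u^*$. Then $z^*_\pi\ge\mathrm{val}(\pi)$ at every unfolded node. Indeed, Lemma 8(2) handles the pushes to a class, and $s^{u^*}\ge s^u$ handles the pops below $u$. Hence $z^*_\pi\vdash\pi$.

Take a standard factorisation $v=\alpha w_1\cdots w_K\beta$, where the $w_p$ are loops at an entry $E$ with label $e$. For $0\le p\le N$, let $\kappa_p$ be the node just after the last push on the path that produces $u\alpha w_1\cdots w_p$. From then on, that prefix is never popped. Inspection of the rules shows that the label from $\kappa_p$ to a later node $\langle u\alpha w_1\cdots w_pv',m,F\rangle$ is $[v']^\downarrow m$. Thus $\kappa_0,\dots,\kappa_N$ is a window, with all labels equal to $e^\downarrow$.

Choose $y$ with $uvyuv\sim uv$. By Lemma 7(2), the word $w_{N+1}\cdots w_K\beta yu^*\alpha w_1$ has label $e$. By (3) and Lemma 8,
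$$z_{\kappa_N}\ \unrhd_{e^\downarrow}\ [E](s^{uvyu^*\alpha w_1}x)\ \ge\ [E](s^{u^*\alpha w_1}x)=z^*_{\kappa_1}.$$
Rule (R) gives $z_{\kappa_N}\vdash\kappa_N$, as required.

**Progress and size.** The new entries have the form $\langle\varepsilon,1,E\rangle$. A horizontal path from such an entry to $\langle C,m,F\rangle$ has weight $[C]^\downarrow m$. By the definition of the new sorts, each new letter therefore has the type of the non-smooth word $ua$ that caused its closing rule. A product of such words with idempotent type cannot have depth $d$. This proves $(I_{d+1})$.

In round $D+1$ there are no nonempty words of idempotent type, hence no long words and no closing rules. All nonterminals reachable in the resulting grammar have $O=\emptyset$, and their rules are lifts. So it is a grammar over $\mathbb A$.

A round takes size $g$ to at most $(g|\mathcal B|)^{O(R)}$. Types, depths, classes and the pop relation can be computed by finite graph searches in time polynomial in this bound. Since $D=\mathrm{poly}(|M|)$ and $R\le(|\mathcal G|N)^{\mathrm{poly}(|M|)}$, Proposition 6 follows. ∎

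## 6. The upper bound in Theorem A

An order-0 store is a symbol. An order-$j$ store is a nonempty sequence of order-$(j-1)$ stores, written top first. An instruction of order 0 rewrites the top symbol; this includes the instruction $\mathsf{stay}$. The instructions $\mathsf{push}_i$ and $\mathsf{pop}_i$ have order $i$. They duplicate and remove the topmost order-$(i-1)$ store, provided the result is a store. An order-$k$ pushdown automaton is a nondeterministic finite control that reads the top symbol of an order-$k$ store and applies these instructions.

An *order-$j$ grammar* over $\mathbb A$ has rules $(\sigma,\gamma)\to t$. Here $\gamma$ is a store symbol, and $t$ is a term of sort $\sigma$ built from operations and variables $(\sigma',\theta)$, with $\theta$ an instruction of order at most $j$. The rule applies to a nonterminal $(\sigma,w)$ whose store has top symbol $\gamma$, and each variable becomes $(\sigma',\theta(w))$. Join rules are always included. For $j=0$, splitting the right-hand sides gives a grammar in the sense of Section 5.

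**Lemma 9.** For $j\ge1$, an order-$j$ grammar over $\mathbb A$ can be converted into an order-$(j-1)$ grammar over $\mathbb A'$ with the following property. For each order-$(j-1)$ store $w_1$, the new nonterminal $((\sigma,\emptyset),w_1)$ is productive exactly when the old $(\sigma,w_1)$ is, and they have the same value.

*Proof.* In every right-hand side, lift the operations and replace the variables as follows, in all well-sorted ways:

- $(\sigma,\theta)$, with $\theta$ of order less than $j$, by $((\sigma,O),\theta)$;
- $(\sigma,\mathsf{pop}_j)$ by $\mathsf{ret}$;
- $(\sigma,\mathsf{push}_j)$ by $((\sigma,O),\mathsf{stay})\circ(((\sigma_m,O_m),\mathsf{stay}))_{m\in O}$, where $\sigma_m$ is the target of $m$.

Suppose $t'$ is derived from $((\sigma,O),w_1)$, and each $x_m$ is the value of a term derived from $(\sigma_m,w)$. By induction on $t'$, the element $t'(x)$ is the value of a term derived from $(\sigma,w_1w)$. For a composition, first apply induction to the non-head arguments, and then to the head with $w_1w$ in place of $w$.

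Conversely, take a derivation $t$ from $(\sigma,w_1w)$. Its *returns* are the maximal subderivations with store $w$. Let $O$ be the set of labels of paths to returns. We claim that $((\sigma,O),w_1)$ derives a term $t'$ with $t'(x)\ge\mathrm{val}(t)$ whenever each $x_m$ dominates all returns at label $m$.

Use induction on $t$. Only $\mathsf{push}_j$ needs comment. Translate the subderivation on $w_1w_1w$ into a head $g$. Translate its returns at label $m$, which have store $w_1w$, and combine them by lifted joins into $h_m$. Then use $g\circ(h_m)_m$.

Taking $w$ empty in both directions proves the lemma. ∎

*Proof of Theorem A(1).* Let the automaton have states $Q$ and input alphabet $\Sigma$. Fix any $\ell$.

Define $\mathbb A_1$ with sorts $Q\times Q$ and exactly one label between any two sorts. Each carrier consists of the nonempty downward closed subsets of $\Sigma^{\le\ell}$, and every $\unrhd_m$ is $\supseteq$. Besides identity and union, the operations are
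$$(X_1,\dots,X_r)\mapsto{\downarrow}(aX_1\cdots X_r)\cap\Sigma^{\le\ell}\qquad(r\le2,\ a\in\Sigma\cup\{\varepsilon\}).$$
The value of a node contains the values of its descendants. So $z\vdash\nu$ implies $z\supseteq\mathrm{val}(\nu)$ by induction, and $\mathbb A_1$ is 2-stable.

Put $\mathbb A_{j+1}=\mathbb A_j'$, and write $\mathrm E_j$ for any bound of the form $\exp_j(\mathrm{poly}(n))$. Then $\mathbb A_j$ has at most $\mathrm E_{j-1}$ labels. By Proposition 2, it is $N_j$-stable for an explicit $N_j\le\mathrm E_j$.

We may let the automaton accept by emptying its store with $\mathsf{pop}_k$ in a designated state. The usual triple construction gives an order-$(k-1)$ grammar over $\mathbb A_1$. A transition from $p$ to $p'$ that reads $a$ on top symbol $\gamma$ contributes:

- $((p,q),\gamma)\to a\,((p',q),\theta)$, if its instruction $\theta$ has order less than $k$;
- $((p,p'),\gamma)\to a$, for $\mathsf{pop}_k$;
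- $((p,q),\gamma)\to a\,((p',r),\mathsf{stay})\,((r,q),\mathsf{stay})$, for $\mathsf{push}_k$.

If the accepted language $\mathcal L$ is nonempty, this grammar has value ${\downarrow}\mathcal L\cap\Sigma^{\le\ell}$.

Apply Lemma 9 a total of $k-1$ times. Each application multiplies the length of right-hand sides by $O(|M|)$ and offers at most $2^{|M|}$ sorts per node. We obtain a grammar of size $\mathrm E_{k-1}$ over $\mathbb A_k$. If its start symbol is unproductive, then $\mathcal L=\emptyset$.

Otherwise apply Proposition 6 a total of $k-1$ times. The step from $\mathbb A_{j+1}$ to $\mathbb A_j$ starts with size $\mathrm E_i$ for some $i\ge j$, and ends with size
$$2^{(\mathrm E_i\mathrm E_j)^{\mathrm E_{j-1}}}\le\mathrm E_{i+1}.$$
So in time $\mathrm E_{2k-2}$ we obtain a grammar over $\mathbb A_1$, which is a context-free grammar.

The construction does not depend on $\ell$ and preserves the value for every $\ell$. Hence this grammar has downward closure ${\downarrow}\mathcal L$. The exponential-time downward closure construction for context-free grammars [BLS15] gives the NFA. ∎

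## 7. The lower bound and completeness

*Proof of Theorem A(2).* We use nested counters, as in Cachat and Walukiewicz [CW07].

A *1-counter* consists of $n$ bits and an end marker. An *$(i+1)$-counter* is a word $b_0c_0b_1c_1\cdots b_{r-1}c_{r-1}$ followed by an end marker, where $r=\exp_i(n)$ and $c_v$ is the $i$-counter with value $v$. Its value is $\sum_vb_v2^v$. Each level has its own bits and marker, and least significant bits are on top of the store.

We first describe alternating tests of polynomial size. For $j\ge2$, the test $\mathrm{Eq}(i,j)$ checks that the top $i$-counter equals the one exposed by $\mathsf{pop}_j$, assuming both are well formed.

- For $i=1$, universally choose a position and compare the two bits using the finite control.
- For $i>1$, universally choose a level-$i$ bit, remember it, and pop through it. Execute $\mathsf{push}_{j+1}$ and then $\mathsf{pop}_j$. In the exposed counter, existentially choose an equal level-$i$ bit and pop through it. Check that the two positions agree using $\mathrm{Eq}(i-1,j+1)$.

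This uses orders at most $i+j-1$. Two consecutive $i$-counters in one order-1 store are compared in the same way with $j=1$, replacing $\mathsf{pop}_j$ by popping to the next counter. To test for the successor instead, flip the remembered bit if all less significant bits were 1. These tests use order at most $i$.

To check that an $(i+1)$-counter is well formed, check its alternating format and recursively check its subcounters. Also check that the first subcounter is zero, that exactly the last has all bits 1, and that consecutive ones are successors. Thus well-formedness of a $k$-counter has an alternating test of order $k-1$.

A nondeterministic order-$k$ automaton can run this test and restore its store, as in [Eng91]. It starts with $\mathsf{push}_k$. At a universal branching, it records the pending branch in the top symbol and executes $\mathsf{push}_k$. At an accepting leaf, it executes $\mathsf{pop}_k$ and resumes the pending work.

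Now define procedures $\mathrm{dec}_j$ that report success or failure.

- $\mathrm{dec}_1$ fails if the top $k$-counter is zero. Otherwise it pops down to the first level-$k$ bit 1 and changes it to 0. It then pushes a guessed prefix, with all level-$k$ bits 1 and no level-$k$ end marker, and tests well-formedness. This decrements the counter.
- For $j\ge2$, $\mathrm{dec}_j$ fails if the top symbol is $\#_j$. Otherwise it calls $\mathrm{dec}_{j-1}$. It executes $\mathsf{push}_j$ if that call succeeds and $\mathsf{pop}_j$ if it fails, and then reports success.

Start with the symbol $\#_k$. For $j=k,\dots,2$, execute $\mathsf{push}_j$ and rewrite the top symbol to $\#_{j-1}$. Then guess and verify the maximal $k$-counter.

Suppose an order-$(j-1)$ store allows exactly $r$ successful calls of $\mathrm{dec}_{j-1}$. Removing it takes $f(r)$ successful calls of $\mathrm{dec}_j$, where $f(0)=1$ and $f(r)=1+2f(r-1)$. Thus $f(r)+1=2^{r+1}$.

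The number of calls up to and including the first failure is $\exp_k(n)$ for $\mathrm{dec}_1$, and it is exponentiated at each further order. Call $\mathrm{dec}_k$ until it fails, reading one $a$ per call. This accepts exactly $a^{\exp_{2k-1}(n)}$. An NFA for the downward closure of this word needs more than $\exp_{2k-1}(n)$ states. ∎

*Proof of Theorem A(3).* For NFAs, both problems are in coNP [BLS15, KNS16]. With part 1, this gives membership in co-$(2k-1)$-NEXP.

For hardness we use the generic theorem of [Z16, Section 8]. Let $t$ be monotone, with $t(n)\ge n$ and $t(p(n))\ge t(n)^2$ for some polynomial $p$ and all large $n$. Suppose a model allows the following constructions in polynomial time:

- a finite language whose longest word has length $t(n)$;
- the image of a language under a finite transducer;
- the substitution of a language for a letter that occurs at most once per word.

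Then both comparison problems are hard for co-nondeterministic time $t(\mathrm{poly}(n))$, even over a binary alphabet.

Order-$k$ pushdown automata have the last two properties, by a product construction and a subroutine call, as already used in [Z16]. Part 2 supplies the first for $t=\exp_{2k-1}$. ∎

## References

- **[A+16]** M. F. Atig, D. Chistikov, P. Hofman, K. N. Kumar, P. Saivasan, G. Zetzsche. The complexity of regular abstractions of one-counter languages. LICS 2016.
- **[BLS15]** G. Bachmeier, M. Luttenberger, M. Schlund. Finite automata for the sub- and superword closure of CFLs: descriptional and computational complexity. LATA 2015.
- **[Col07]** T. Colcombet. A combinatorial theorem for trees. ICALP 2007.
- **[CPSW16]** L. Clemente, P. Parys, S. Salvati, I. Walukiewicz. The diagonal problem for higher-order recursion schemes is decidable. LICS 2016.
- **[CW07]** T. Cachat, I. Walukiewicz. The complexity of games on higher order pushdown automata. Preprint, 2007.
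- **[Dam82]** W. Damm. The IO- and OI-hierarchies. Theoret. Comput. Sci. 20, 1982.
- **[Dav54]** C. Davis. Theory of positive linear dependence. Amer. J. Math. 76, 1954.
- **[Eng91]** J. Engelfriet. Iterated stack automata and complexity classes. Inform. Comput. 95, 1991.
- **[EW18]** F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. SODA 2018.
- **[GS80]** V. S. Grinberg, S. V. Sevast'yanov. Value of the Steinitz constant. Funct. Anal. Appl. 14, 1980.
- **[HKO16]** M. Hague, J. Kochems, C.-H. L. Ong. Unboundedness and downward closures of higher-order pushdown automata. POPL 2016.
- **[Jec21]** I. Jecker. A Ramsey theorem for finite monoids. STACS 2021; arXiv:2101.05895.
- **[KNS16]** P. Karandikar, M. Niewerth, P. Schnoebelen. On the state complexity of closures and interiors of regular languages with subwords and superwords. Theoret. Comput. Sci. 610, 2016.
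- **[MMZ26]** R. Mandel, C. Mascle, G. Zetzsche. The complexity of downward closures of indexed languages. LICS 2026; arXiv:2601.19466.
- **[Z16]** G. Zetzsche. The complexity of downward closure comparisons. ICALP 2016; arXiv:1605.03149.
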